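\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Forcing and conjugacy of horseshoe braids]{Forcing and conjugacy of horseshoe braids: on the Decoration Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic orbit of Smale's horseshoe is described by a rational number, its height, and a word, its decoration. In 2002 de Carvalho and Hall conjectured that the braid types with a given decoration are totally ordered by forcing, and that whether or not two decorations give the same braid type is independent of the height. We prove both statements, for every decoration and every height below its scope. We also show that forcing between any two of these families is governed by a single threshold. The proofs combine a fixed point index weighted by linking numbers with the geometry of mapping tori near the cusp of the braid axis.
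\end{abstract}

\maketitle

\section{Introduction}

This article concerns the order in which periodic orbits can appear while a horseshoe is being created. Boyland~\cite{Boy} made the question precise by means of two definitions.
\begin{itemize}
\item The \emph{braid type} of a periodic orbit $P$ of an orientation-preserving disk homeomorphism $f$ is the isotopy class of $f$ relative to $P$, up to conjugacy. Equivalently, it is the braid traced out by $P$ under an isotopy from the identity to $f$, up to conjugacy and full twists.
\item A braid type $\beta$ \emph{forces} a braid type $\gamma$, written $\beta\ge\gamma$, if no such homeomorphism has an orbit of type $\beta$ without having one of type $\gamma$. This relation is a partial order.
\end{itemize}

For unimodal maps of the interval the analogous order is total, and is given by kneading theory. For the orbits of Smale's horseshoe it is only partial, and orbits with quite different codes can have the same braid type. Hall~\cite{Hall} introduced a rational invariant $q\in(0,1/2]$, the \emph{height}, and found a totally ordered family parameterized by it. This is the family of NBT braids, whose pseudo-Anosov maps and mapping tori are compared by Bonnot, de Carvalho, Gonz\'alez-Meneses and Hall in~\cite{BCGH}. Their codes are $c_qx$, where $c_q$ is a word determined by $q$, and $x\in\{0,1\}$.

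Apart from these and the orbits of finite order type, every orbit of height $q<1/2$ has a code of the form
\[
 c_q\,x\,w\,y,\qquad x,y\in\{0,1\}.
\]
The word $w$, which may be empty, is its \emph{decoration}. Every word $w$ has a \emph{scope} $q_w\in(0,1/2]$, and for each rational $q\in(0,q_w)$ the four words $c_qxwy$ are codes of orbits with a common braid type $\beta_q^w$. (The definitions are recalled in Section~\ref{sec:braids}.) The \emph{Decoration Conjecture} of de Carvalho and Hall~\cite{forcing} predicts that the braid types of the horseshoe are organized by the families $\{\beta^w_q\}_q$. Parts (a) and (b) of our main theorem are its two central assertions, as formulated in~\cite{star}.

\begin{theorem}\label{thm:main}
Let $w$ be a decoration and let $q,q'\in(0,q_w)$ be rational.
\begin{enumerate}[(a)]
\item $\beta_q^w\ge\beta_{q'}^w$ if and only if $q\le q'$.
\item The horseshoe orbits of braid type $\beta_q^w$ are exactly those with codes $c_qxw'y$, $w'\sim w$. Here $\sim$ is an equivalence relation on decorations which preserves length and scope, and does not depend on $q$.
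\item If $\gamma$ is a pseudo-Anosov horseshoe braid type whose height exceeds both $q$ and $q'$, then $\beta_q^w\ge\gamma$ if and only if $\beta_{q'}^w\ge\gamma$.
\end{enumerate}
\end{theorem}

Part (c) reduces the comparison of two infinite families to one number.

\begin{corollary}\label{cor:threshold}
For any decorations $w$ and $w'$ there is a number $\tau=\tau(w,w')\in[0,q_{w'}]$ with the following property. For $q<q_w$ and $q'<q_{w'}$, the braid type $\beta_q^w$ forces $\beta_{q'}^{w'}$ if $q'>\max(q,\tau)$, and does not if $q'<\max(q,\tau)$.
\end{corollary}

We also obtain a criterion for forcing which can be read from the code.

\begin{theorem}\label{thm:criterion}
Let $P$ be a horseshoe orbit of pseudo-Anosov type, and let $q<q_w$. Suppose that a word $1xwy1$ occurs in the itinerary of $P$, and that the sequence read leftwards from its first symbol and the sequence read rightwards from its last symbol both have height less than $q$. Then $P$ forces $\beta_q^w$.
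\end{theorem}

Theorem~\ref{thm:main}(a) was previously known for special decorations. De Carvalho and Hall proved it for the star decorations by constructing train tracks~\cite{star}, and they treated the \emph{lone} decorations, which give a braid type shared with no other decoration, by means of linking numbers~\cite{invariants}. The latter paper is the closest to this one, and for lone decorations it gives a necessary and sufficient condition which includes that of Theorem~\ref{thm:criterion}. Collins~\cite{Collins} and Mendoza~\cite{Mendoza} studied the corresponding questions for homoclinic orbits.

The conjecture in~\cite{forcing} has further parts. One is that $\beta_q^w$ is pseudo-Anosov, which we need and prove on the way. It also predicts that the members of a family have train tracks of the same shape, and it interprets the relations between decorations in terms of homoclinic orbits. We do not prove these two statements, and we do not consider the endpoint $q=q_w$.

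\medskip

There are two main ideas. The difficulty in (a) is that an orbit of type $\beta^w_{q'}$ might be cancelled, during an isotopy, by an unknown orbit of the same type. We therefore sum the product of index and linking number over \emph{all} orbits of this type. The sum is an isotopy invariant, and the unknown decorations contribute zero to it. For (b) and (c) we write $\beta_q^w$ as the rotation of a ring of points composed with a braid which is independent of $q$, extending the circular picture of the NBT braids in~\cite{BCGH}. We then show that every conjugacy respects the ring. As in~\cite{BCGH}, this involves mapping tori and a limit of heights, but here the manifold is held fixed while a sequence of periodic orbits runs out along its cusp.

\medskip

We end the introduction with some conventions. We collapse the boundary of the disk to a point, so that all homeomorphisms are orientation-preserving homeomorphisms of $S^2=\R^2\cup\{\infty\}$, and they and all isotopies fix $\infty$. The \emph{joint type} of an ordered pair $(P,R)$ of periodic orbits is the isotopy class relative to $P\cup R$, up to conjugacies which respect the two labels. Counterclockwise crossings are positive. If $P$ has period $N\ge2$, then $\lk(R,P)$ is the linking number of the two closed braids, where the isotopy from the identity is chosen so that the braid of $P$ has exponent sum in $[0,N(N-1))$. It depends only on the joint type. The \emph{index} $\ind(R)$ of an isolated period $k$ orbit of $f$ is the fixed point index of $f^k$ at any one of its points.

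We will use the following result, which rests on work of Asimov--Franks and of Hall: see~\cite{AF,unremovable,Boy}.

\begin{theorem}\label{thm:boyland}
Let $\beta$ and $\gamma$ be pseudo-Anosov braid types. Then $\beta\ge\gamma$ if and only if the pseudo-Anosov representative of $\beta$ has a periodic orbit of type $\gamma$.
\end{theorem}

\section{The braids $\beta_q^w$}\label{sec:braids}

Let $F\colon S^2\to S^2$ be Smale's horseshoe diffeomorphism, with its source at $\infty$. Its periodic points, other than the source and the sink, are identified with periodic sequences $t\in\{0,1\}^\Z$, on which $F$ acts as the shift $\sigma$. A \emph{horseshoe orbit} is a periodic orbit of period at least $2$. If its repeating word $u$ contains $|u|_1$ ones, then its index is $-(-1)^{|u|_1}$. We write $\hat u$ for the reverse of $u$, and
\[
 t^+=t_1t_2\dots,\qquad t^-=t_{-1}t_{-2}\dots.
\]

Let $T(\theta)=\min(2\theta,1-2\theta)$ on $[0,1/2]$. The \emph{position} $\theta(s)$ of a one-sided sequence $s$ is the point which has itinerary $s$ under $T$, so that
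\[
 \theta(0s)=\theta(s)/2,\qquad \theta(1s)=1/2-\theta(s)/2.
\]
We write $s\prec s'$ if $\theta(s)<\theta(s')$: this is the unimodal order. The position of a two-sided sequence $t$ is $\theta(t_0t_1\dots)$, and `left' and `right' refer to positions. The \emph{code} of an orbit is the repeating word of its rightmost point. The image of that point is the leftmost point. If $s_j\equiv\delta_j+\delta_{j+1}\pmod 2$ for all $j\ge0$, then $\theta(s)$ is the distance from the binary number $0.\delta_0\delta_1\dots$ to $\Z$.

We recall some standard facts about rotation orbits of the doubling map~\cite{BS}. Let $q=m/n\in(0,1/2)$ be in lowest terms. For $0\le k<n$, consider the number whose $j$th binary digit is
\begin{equation}\label{eq:digits}
 \lfloor k/n+jq\rfloor-\lfloor k/n+(j-1)q\rfloor\qquad(j\ge1).
\end{equation}
These numbers increase with $k$, and form a set $S_q$ on which doubling acts by $k\mapsto k+m \bmod n$. The least and the greatest are
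\[
 \lambda_q=0.(0v1)^\infty\qquad\text{and}\qquad\nu_q=0.(1v0)^\infty,
\]
where $v=v_q$ is a palindrome of length $n-2$. These expansions do not contain $11$. The function $q\mapsto\lambda_q$ is strictly increasing and right continuous, and its left limit at $q$ is $\nu_q-1/2$. In particular
\begin{equation}\label{eq:order}
 \lambda_q<\nu_r-1/2<\lambda_r<1/4\qquad(q<r<1/2).
\end{equation}

Let $c_q$ be the word of length $n+1$ formed by the sums mod $2$ of consecutive symbols of $10v01$. It is a palindrome with an even number of ones, and has the form $10e_q$. Let $O_q^x$ be the orbit of $(xe_q)^\infty$, for $x=0,1$. The positions of $O_q^1$ are the distances from $S_q$ to $\Z$. Thus its leftmost point is at $\lambda_q$, its itinerary does not contain $010$, and its code is $\hat e_q1$.

\begin{definition}[Height and scope]
The \emph{height} of a sequence $1s$ is $q(1s)=\sup\{r:\lambda_r<\theta(s)\}$. The height $q(R)$ of a horseshoe orbit is that of its rightmost point. The \emph{scope} $q_w$ of a word $w$ is the height of the orbit of $(10w0)^\infty$.
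\end{definition}

These are the definitions of~\cite{Hall,forcing}, expressed in terms of positions. Height is non-increasing in the unimodal order, and $q(R)>r$ if and only if $R$ lies strictly to the right of $\lambda_r$. Parts (a) and (b) of the next statement are from~\cite{Hall}, and part (c) is from~\cite{conjugacies}.

\begin{theorem}\label{thm:known}\mbox{}
\begin{enumerate}[(a)]
\item Height is a braid type invariant, and $q(P)\le q(R)$ if $P$ forces $R$.
\item The orbits of height $q=m/n<1/2$ and period $n$ are $O_q^0$ and $O_q^1$. The code of every other orbit of height $q$ begins with $c_q$.
\item If $q<q_w$, then the four orbits with codes $c_qxwy$ have the same braid type, denoted $\beta_q^w$.
\end{enumerate}
\end{theorem}

For a word $z$, let $U_r(z)$ be the interval $\{\theta(zy1s): y\in\{0,1\},\ \theta(s)<\lambda_r\}$.

\begin{lemma}\label{lem:scope}
Each $U_r(z)$ lies strictly on one side of $\lambda_r$. We have $r<q_w$ if and only if $U_r(z)$ lies to the right of $\lambda_r$ for every suffix $z$ of $0w$, including the empty one. Moreover $q_{\hat w}=q_w$.
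\end{lemma}

\begin{proof}
The interval $U_r(z)$ does not contain $\lambda_r$, because the $T$-orbit of $\lambda_r$ never enters $[0,\lambda_r)$. Nor does the interval of positions of sequences beginning $z010$. These intervals meet, so they are on the same side of $\lambda_r$. As $z$ runs through the suffixes of $0w$, each interval of the second kind contains a point of the orbit of $(10w0)^\infty$, and together they contain every point of this orbit to the left of $1/4$. This proves the first two statements.

For the last it is enough to show that the height of an orbit is unchanged when its itinerary $t$ is reversed. Write $t_j\equiv\delta_j+\delta_{j+1}$. The orbit lies in $[\lambda_r,1/2]$ if and only if all tails of $\delta$ and of its complement are at least $\lambda_r$ as binary numbers. We claim that all tails of $\delta$ are at least $\lambda_r$ if and only if, for every $k$, each subword of length $k$ has at least $\lfloor kr\rfloor$ ones. This condition is invariant under reversal.

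A tail less than $\lambda_r$ begins with a word which has too few ones, by~\eqref{eq:digits}. Conversely, suppose that all tails are at least $\lambda_r$, and take a shortest word with too few ones, of length $k$. If it first differs from $\lambda_r$ at place $j$, then its first $j$ symbols include $\lfloor jr\rfloor+1$ ones. The rest of the word has at most $\lfloor kr\rfloor-\lfloor jr\rfloor-2<\lfloor(k-j)r\rfloor$ ones, contradicting minimality.
\end{proof}

The following notation will be used throughout. Given $q=m/n$ and a word $c_qxwy$, of length $N=n+|w|+3$, let $p_0$ be the periodic point with this repeating word, let $p_j=F^j(p_0)$, and let $P$ be its orbit. Write the symbols of $p_0$ as $\delta_j+\delta_{j+1}$ with $\delta_0=1$, and put $\alpha_j=0.\delta_j\delta_{j+1}\dots$. Then $\delta_0\dots\delta_{n+1}=10v01$, so that
\begin{equation}\label{eq:alpha}
 \theta(p_1)=\alpha_1=0.0v0\,\alpha_{n+1}<\lambda_q,
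\end{equation}
where a number at the end of an expansion stands for its digits.

\begin{lemma}\label{lem:structure}
Let $q\le r<q_w$.
\begin{enumerate}[(a)]
\item The points $p_{n+1},\dots,p_N$ lie to the right of $\lambda_r$. Moreover $\theta(0p_{n+1}^+)>\lambda_r$ and $\alpha_{n+1}>\lambda_r+1/2>\nu_r$.
\item We have $\alpha_1>\nu_q-1/2$, and $\lambda_q<\alpha_j<\nu_q$ for $2\le j\le n$. The numbers $\alpha_1,\dots,\alpha_n$ are in the same order as the fractional parts of $0,q,\dots,(n-1)q$.
\item Let $R$ be empty or a horseshoe orbit of height greater than $r$. For fixed $x,w,y$, the left to right order of the points of $R\cup\{p_{n+1},\dots,p_{N+1}\}$ does not depend on $q\le r$.
\end{enumerate}
In particular $p_1$ is the only point of $P$ in $[0,\lambda_q]$, and $P$ has period $N$, height $q$ and code $c_qxwy$.
\end{lemma}

\begin{proof}
Put $V_{N+1}=[0,\lambda_r)$ and $V_N=(1/2-\lambda_r/2,1/2]$. For $n+1\le j<N$ put $V_j=U_r(z)$, where $z$ is the suffix of $xw$ of length $N-1-j$. Then $T(V_j)=V_{j+1}$, and $\theta(p_j)\in V_j$ by~\eqref{eq:alpha}. By Lemma~\ref{lem:scope}, the intervals $V_{n+1},\dots,V_N$ and $U_r(0w)$ lie to the right of $\lambda_r$. Since
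\[
 \alpha_{n+1}=1-\theta(p_{n+1})\ge 1/2+\theta(0p_{n+1}^+),
\]
this proves (a). If two of the $V_j$ met, or if one contained a point of $R$, then applying a power of $T$ would put a point to the right of $\lambda_r$ into $V_{N+1}$. As the $V_j$ do not depend on $q$, this proves (c).

By (a), $\alpha_{n+1}>\nu_q$. Comparing~\eqref{eq:alpha} with $\nu_q=0.1v0\,\nu_q$ and $\lambda_q=0.0v1\,\lambda_q$ gives $\alpha_1>\nu_q-1/2$ and
\[
 2^{j-1}\nu_q \bmod 1\;<\;\alpha_j\;<\;2^{j-1}\lambda_q\bmod 1\qquad(2\le j\le n).
\]
The outer terms are consecutive elements of $S_q$, since doubling preserves its cyclic order. This proves (b).
\end{proof}

The braid of a finite union $X$ of horseshoe orbits is given by the following \emph{standard motion}. Place the points at their positions on the horizontal axis. Turn the half-axis to the right of $1/4$ counterclockwise about $1/4$ through half a turn, and then dilate by $2$. The result is a positive permutation braid.

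Give the vertical ray going down from a point at position $\theta$ the \emph{angle} $\theta$, and the ray going up the angle $1-\theta$. Let rays move rigidly with the half-axes to which they are attached. By inspection:
\begin{quote}
$(\ast)$ A ray of angle $\alpha<3/4$ is carried to the ray of angle $2\alpha\bmod 1$. On the way it passes over exactly those $p\in X$ with $\theta(p)<\alpha-1/2$, once each and always in the same sense. Rays which pass over no points remain disjoint from one another.
\end{quote}
Indeed, only an upward ray on the right can meet the left half-axis, and it sweeps along it from the far left as far as the mirror image in $1/4$ of its own base point. This is a version of the outside dynamics of~\cite{gpa}.

\begin{definition}[The braids $\rho_q$]
Take $k$ points on the horizontal diameter of a disk $E$, and $n$ equally spaced points on a larger concentric circle. One of the latter, the \emph{gate}, lies directly to the left of $E$. Let $B_k\subset B_{k+1}\subset B_{k+n}$ be the braid groups supported in $E$, in a neighborhood of $E$ and the segment joining it to the gate, and in the plane. For $q=m/n$, the braid $\rho_q\in B_{k+n}$ fixes $E$ and turns the circle counterclockwise through the angle $2\pi q$. It commutes with $B_k$.
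\end{definition}

Let $a_j$ be the ray of angle $\alpha_j$ at $p_j$, for $1\le j\le n+1$. We set $q(\emptyset)=1/2$.

\begin{lemma}\label{lem:normal}
Let $R$ be empty or a horseshoe orbit, and let $q<\min(q_w,q(R))$. The braid of $X=P\cup R$ is conjugate to $\rho_qb$, where $k=|w|+3+|R|$ and $b\in B_{k+1}$ depends on $x,w,y$ and $R$, but not on $q$. The conjugacy takes $a_1,\dots,a_n$ to the outward radial rays at the points of the circle.
\end{lemma}

\begin{proof}
The leftmost point of $X$ is $p_1$, and $\alpha_j-1/2<\theta(p_1)$ for $j\le n$ by Lemma~\ref{lem:structure}(b). By $(\ast)$, the standard motion carries $a_1,\dots,a_n$ to $a_2,\dots,a_{n+1}$ without their meeting each other or the other points.

Conjugate the braid by sliding $p_1,\dots,p_n$ far out along these moving rays. The set $I$ of the remaining $k$ points performs its own standard motion, ending at $F(I)$. Meanwhile the distant points circulate around it, each moving counterclockwise from angle $\alpha_j$ to angle $2\alpha_j$. Finally the initial configuration is restored by sliding $p_{n+1}$ in along $a_{n+1}$, and $p_1$ out along $a_1$.

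By Lemma~\ref{lem:structure} we can respace the distant points, keeping their order, so that the angle $\alpha_j$ becomes $(j-1)q\bmod 1$ for $j\le n$, and $\alpha_{n+1}$ becomes $1$. These are measured in turns from the gate. The motion of the distant points is then $\rho_q$. The rest of the braid, $b$, is the positive permutation braid from $I$ to $F(I)$, followed by moving the point at the gate above the axis to the position of $p_{n+1}$, and then moving $p_1$ leftwards to the gate. It is determined by the order of the points of $I\cup F(I)$, so Lemma~\ref{lem:structure}(c) applies.
\end{proof}

\section{Linking numbers}

We first compute the effect on linking numbers of changing one symbol in a code. Such differences are expressed in~\cite{invariants} as numbers of points in certain disks. We give a direct symbolic proof of the version which we need.

\begin{lemma}\label{lem:flip}
Suppose that the orbits $R^0$ and $R^1$ of $(0u)^\infty$ and $(1u)^\infty$ both have period $k=|u|+1\ge2$. For any other horseshoe orbit $Q$,
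\[
 \lk(R^1,Q)-\lk(R^0,Q)=\#\{t\in Q:\ t^-\succ(\hat u1)^\infty,\ t^+\succ(u0)^\infty\}.
\]
\end{lemma}

\begin{proof}
For two-sided sequences $s$ and $t$, let $\chi_i(s,t)$ be $1$ if their order changes between times $i$ and $i+1$, and $0$ otherwise. Then $\chi_i(s,t)$ is the $i$th symbol of whichever of the two is on the left at time $i+1$.

Let $s=\dots1u1u\,.\,0u0u\dots$, and let $s'$ be obtained by changing $s_0$ to $1$. For $t\in Q$, we claim that $\sum_i(\chi_i(s',t)-\chi_i(s,t))$ is $2$ if $t^+\succ s^+$ and $t^-\succ s^-$, and is $0$ otherwise. The terms with $i>0$ vanish. If $t^+\prec s^+$, then $t$ is on the same side of $s$ and $s'$ at time $0$, and hence at all times, so every term vanishes.

If $t^+\succ s^+$, then the term $i=0$ is $1$, and $\theta(s)<\theta(t)<\theta(s')$. Let $-j$ be the last negative time at which the symbols of $s$ and $t$ differ. The only other non-zero term is $i=-j$. It equals $t_{-j}-s_{-j}$ if $s_{-j+1}\dots s_{-1}$ has an even number of ones, and $s_{-j}-t_{-j}$ if not. In either case it is $1$ if $t^-\succ s^-$ and $-1$ otherwise. This proves the claim.

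Put $W(s)=\sum_{t\in Q}\chi_0(s,t)$, and note that $s'=\sigma^{-k}s$. By the claim,
\[
 \sum_i\big(W(\sigma^{i-k}s)-W(\sigma^is)\big)
\]
is twice the right hand side of the required formula. Since $W$ is locally constant near $R^0\cup R^1$, the sum telescopes to $\sum_{R^1}W-\sum_{R^0}W$, which is twice the left hand side.
\end{proof}

In our main applications only one point can be counted.

\begin{lemma}\label{lem:entrance}
Let $P$ have code $c_qxwy$, where $q<q_w$.
\begin{enumerate}[(a)]
\item If $2\le j\le n$ and $p_j^-$ begins with $10$, then $\theta(0p_j^+)<\lambda_q$.
\item In Lemma~\ref{lem:flip}, suppose that the sequence $(\hat u1)^\infty$ and the orbit $R^0$ both have height $r\in(q,q_w)$. Then $\lk(R^1,P)-\lk(R^0,P)$ is $1$ if $p_{n+1}^+\succ(u0)^\infty$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\delta_{j-2}=\delta_{j-1}\ne\delta_j$. Since $10v01$ does not contain $11$, it follows that $\delta_j=1$. Hence $1/2<\alpha_j<\nu_q$, and $\theta(0p_j^+)=\alpha_j-1/2<\lambda_q$.

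For (b), suppose that $p_j$ is counted in Lemma~\ref{lem:flip}. Then $p_j^-$ begins with $10$ and has height at most $r$, and $\theta(0p_j^+)>\theta((0u)^\infty)>\lambda_q$. By (a), $j\notin\{2,\dots,n\}$.

The reverse of $P$ has code $c_qy\hat wx$, and Lemma~\ref{lem:structure} applies to its points $\hat p_i$ because $q_{\hat w}=q_w$. The sequence $p_j^-$ is the forward itinerary of $\hat p_{n+1-j}$. If $n+2\le j\le N+1$, then its shift is the forward itinerary of one of $\hat p_{n+1},\dots,\hat p_N$, so that $q(p_j^-)>r$. Thus only $p_{n+1}$ can be counted. It does satisfy the condition on the past, since $p_{n+1}^-$ has height $q<r$.
\end{proof}

\begin{definition}[Test heights]
A \emph{test height} for $q=m/n$ is a rational $r=m'/n'$ such that $m'n-mn'=1$ and $n'$ is prime. By Dirichlet's theorem there are infinitely many, and they decrease to $q$. Statements about test heights are understood to hold for all sufficiently large $n'$.
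\end{definition}

Let $M_X$ be the mapping torus of $F$ on $\R^2\setminus X$, and let $\Pi\cong\Z^2$ be the peripheral subgroup of $\pi_1(M_X)$ corresponding to $\infty$, that is, to the braid axis. Let $\mu\in\pi_1(M_X)$ be the loop which comes in from $\infty$ along $a_1$, goes once clockwise around $p_1$, and returns.

\begin{lemma}\label{lem:test}
Let $P$ be an orbit of height $q<1/2$ with code $c_qxwy$, and let $r=m'/n'$ be a test height.
\begin{enumerate}[(a)]
\item $\lk(O_r^0,P)\le\lk(O_r^1,P)\le m'N-1$. The second inequality is an equality if and only if $q<q_w$, and in that case $\lk(O_r^0,P)=m'N-2$.
\item If $X=P\cup R$ is as in Lemma~\ref{lem:normal}, then the suspension of $O_r^1$ is freely homotopic in $M_X$ to $g_r\mu$, where $g_r\in\Pi$ has degree $n'$ over the circle.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach to the points of $O_r^1$ the rays with angles in $S_r$. The standard motion permutes them, so they sweep out an annulus from the closed braid of $O_r^1$ to a curve $g_r$ near $\infty$. This curve makes $m'$ turns, half a turn for each symbol $1$. By $(\ast)$, the annulus meets the closed braid of $X$ once, always with the same sign, for each pair
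\begin{equation}\label{eq:pairs}
 (\alpha,p)\in S_r\times X\quad\text{with}\quad\theta(p)<\alpha-1/2.
\end{equation}
Taking $X=P$, we see that $\lk(O_r^1,P)$ is $m'N$ minus the number of pairs. (The sign can be checked on the fixed point $0^\infty$, for which there are $m'$ pairs and the linking number is $0$.) By~\eqref{eq:order} and~\eqref{eq:alpha}, $(\nu_r,p_1)$ is one such pair.

The second greatest element of $S_r$ is $0.1v_q0\,\nu_r$. Indeed, $n$ doublings take it to $\nu_r$ because $nm'\equiv1 \pmod{n'}$, and its first $n$ digits are those of $\nu_q$ by~\eqref{eq:digits}, because $\lfloor1-2/n'+jr\rfloor=\lceil jq\rceil$ for $0\le j\le n$. In view of~\eqref{eq:alpha}, there is therefore no other pair if and only if
\begin{equation}\label{eq:single}
 \alpha_{n+1}>\nu_r,\qquad\text{and}\qquad\theta(p)>\nu_r-1/2\ \text{ for all }p\ne p_1.
\end{equation}

If $q<q_w$, then~\eqref{eq:single} holds by Lemma~\ref{lem:structure}, since $\lambda_r\to\lambda_q$. It remains true for $X=P\cup R$ when $q(R)>q$. Conversely, suppose that~\eqref{eq:single} holds. Then $p_{n+1},\dots,p_{N-1}$ lie to the right of $\lambda_q$; and if $x=1$ then also $\theta(0p_{n+1}^+)=\alpha_{n+1}-1/2>\lambda_q$. So for each suffix $z$ of $0w$, the interval $U_q(z)$ contains a point to the right of $\lambda_q$, and $q<q_w$ by Lemma~\ref{lem:scope}.

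The first inequality in (a) is Lemma~\ref{lem:flip} with $u=e_r$. If $q<q_w$, then the difference is $1$ by Lemma~\ref{lem:entrance}(b), since $\theta(0p_{n+1}^+)>\lambda_r>\theta((0e_r)^\infty)$.

In (b) the annulus meets the closed braid of $X$ only once, at the moment when a ray passes over $p_1$. The part of that ray beyond $p_1$ lies in the lower half-plane, and so is homotopic to $a_1$. The result follows.
\end{proof}

\section{Persistence of periodic orbits}

We use the following continuation principle, as in~\cite{AF,unremovable}. Let $(f_t)_{0\le t\le1}$ be an isotopy relative to a finite set $X$, and let $Z$ be the compact set of pairs $(t,z)$ with $f_t^k(z)=z$. The pairs for which $z\notin X\cup\{\infty\}$ has least period $k$ form an open subset of $Z$. On this subset the braid type, the joint types with orbits in $X$, and the free homotopy class in the mapping torus are locally constant. Prescribing some of these data therefore defines an open set $K\subset Z$. If $K$ is also compact, then by homotopy invariance the fixed point indices of its slices at $t=0$ and $t=1$ are equal.

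\begin{lemma}\label{lem:persist}
Let $X=P\cup R$ be as in Lemma~\ref{lem:normal}, and let $r$ be a test height. Every homeomorphism isotopic to $F$ relative to $X$ has a periodic orbit with the same braid type, the same linking number $m'N-1$ with $P$, and the same free homotopy class in $M_X$ as $O_r^1$.
\end{lemma}

\begin{proof}
Take an isotopy with $f_0=F$, and let $K$ be defined by these data. By Theorem~\ref{thm:known} and Lemma~\ref{lem:test}(a), its slice at $t=0$ is the single orbit $O_r^1$, and so has non-zero index.

Since $n'$ is a prime greater than $|X|$, the set $K$ can only fail to be compact if a sequence of its orbits shrinks to a fixed point $z\notin X$. If $z\ne\infty$, then their linking numbers with $P$ are eventually divisible by $n'$. If $z=\infty$, then they are eventually divisible by $N$. But $N$ does not divide $m'N-1$, and neither does $n'$, because $n(m'N-1)\equiv N-n\not\equiv0\pmod{n'}$.
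\end{proof}

The first part of the next corollary adapts the use of forced orbits in~\cite{invariants} to detect pseudo-Anosov type.

\begin{corollary}\label{cor:complete}
Let $q<q_w$. Then $\beta_q^w$ is pseudo-Anosov. Every horseshoe orbit of this type has a code $c_qx'w'y'$ with $|w'|=|w|$ and $q<q_{w'}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:persist} with $X=P$. A finite order representative would have no orbit of period $n'$. A reducible class would have a representative which cyclically permutes $N/d$ disks, each containing $d$ points of $P$, where $1<d<N$. An orbit of prime period $n'>N$ would miss these disks, so that its linking number with $P$ would be divisible by $d$. Since $m'N-1$ is not, the class is pseudo-Anosov.

Another orbit $P'$ of the same type has height $q$ and period $N$, and hence a code $c_qx'w'y'$ with $|w'|=|w|$. Choose a homeomorphism $h$ with $h(P)=P'$ such that $h^{-1}Fh$ is isotopic to $F$ relative to $P$. Lemma~\ref{lem:persist}, applied to $h^{-1}Fh$, shows that $O_r^0$ or $O_r^1$ has linking number $m'N-1$ with $P'$. So $q<q_{w'}$ by Lemma~\ref{lem:test}(a).
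\end{proof}

\begin{lemma}\label{lem:index}
Let $Q$ be a horseshoe orbit of pseudo-Anosov type, with pseudo-Anosov representative $\varphi$, and let $\gamma$ be a different pseudo-Anosov braid type. For each joint type $J$, the sum of $\ind(R)$ over the orbits $R$ of type $\gamma$ for which $(Q,R)$ has type $J$ is the same for $F$ as for $\varphi$. Moreover, $Q$ forces $\gamma$ if and only if one of these sums is non-zero.
\end{lemma}

\begin{proof}
Let $k\ge3$ be the period of $\gamma$. We first smooth $\varphi$ by the method of~\cite{GK}. In standard charts about its singular points, $\varphi$ is a rotation composed with the time one map of a Lipschitz saddle vector field, which is smooth away from the origin. Multiply this field by a smooth radial function which is flat at the origin, positive elsewhere, and equal to $1$ outside a very small disk. An orbit which meets the altered region stays in the charts for $k$ iterates, and so cannot close up in that time unless it is singular. The same is true throughout the linear interpolation between the two fields. We obtain a diffeomorphism with the same period $k$ orbits as $\varphi$, having the same indices and joint types.

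Join $F$ to this diffeomorphism by a smooth isotopy $f_t$ relative to $Q$. We must show that the set $K$ defined by $J$ is compact. Let orbits $R_i$ of $f_{t_i}$, of type $\gamma$, converge to an orbit of $f_t$ of period $d$. If $d=k$, then the limit has type $\gamma$, so it is not $Q$, and it lies in $K$. If $1<d<k$, then small circles about its points reduce $R_i$ for large $i$, which is impossible.

Suppose that $d=1$. In a stereographic chart about the limit point $z$, rescale so that $R_i$ contains $0$ and has diameter $1$. Along a subsequence, the rescaled maps converge uniformly on the sphere to an affine map $L$ with linear part $Df_t(z)$. The orbits converge to an $L$-orbit of period $d'>1$, and the marked point $\infty$ converges to a fixed point of $L$ on the sphere. If $d'<k$, then $R_i$ is again reducible. If $d'=k\ge3$, then the limit orbit is not collinear, so $L$ has finite order, and hence so does $\gamma$. Both are impossible, which proves the first statement.

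If one of the sums is non-zero, then $\varphi$ has an orbit of type $\gamma$. Conversely, let $R$ be such an orbit. Its index is $1$ or $1-\ell$, where $\ell\ge2$ is its number of prongs, and so is non-zero. The map $\varphi$ is also pseudo-Anosov relative to $Q\cup R$. By uniqueness of pseudo-Anosov representatives, any other orbit with the same joint type is the image of $R$ under a topological self-conjugacy of $\varphi$, and has the same index. The corresponding sum is therefore non-zero. The second statement now follows from Theorem~\ref{thm:boyland}.
\end{proof}

\section{Forcing within a family}

For $Q$ and $\gamma$ as in Lemma~\ref{lem:index}, define
\[
 \Theta_\gamma(Q)=\sum_R\ind(R)\lk(R,Q),
\]
where the sum is over all horseshoe orbits $R$ of type $\gamma$. By that lemma, $\Theta_\gamma(Q)$ can be computed using $\varphi$ in place of $F$. It therefore depends only on the braid type of $Q$, and if it is non-zero then $Q$ forces $\gamma$.

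Let $\gamma=\beta_r^w$, where $r<q_w$ is any rational, and let $\mathcal W$ be the set of words $w'$ with $r<q_{w'}$ and $\beta_r^{w'}=\gamma$. By Corollary~\ref{cor:complete} and Theorem~\ref{thm:known}(c), the orbits of type $\gamma$ come in complete sets of four, with codes $c_rxw'y$ for $w'\in\mathcal W$. Their indices are $-(-1)^{|w'|_1+x+y}$. Applying Lemma~\ref{lem:flip} with $u=w'yc_r$ gives
\begin{equation}\label{eq:theta}
 \Theta_\gamma(Q)=\sum_{w'\in\mathcal W}(-1)^{|w'|_1}\big(D(w',0)-D(w',1)\big),
\end{equation}
where
\[
 D(w',y)=\#\{t\in Q:\ t^-\succ(c_ry\widehat{w'}1)^\infty,\ t^+\succ(w'yc_r0)^\infty\}.
\]
The sequences $(c_ry\widehat{w'}1)^\infty$ have height $r$, by Lemmas~\ref{lem:scope} and~\ref{lem:structure}. Note also that $(w'0c_r0)^\infty\prec(w'1c_r0)^\infty$ if and only if $|w'|_1$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $q<r<q_w$, and let $Q=P$ have height $q$ and decoration $w$. By Lemma~\ref{lem:entrance}(b), the term of~\eqref{eq:theta} corresponding to $w'$ is $1$ if $p_{n+1}^+$ lies between $(w'0c_r0)^\infty$ and $(w'1c_r0)^\infty$, and is $0$ otherwise.

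Now $p_{n+1}^+$ consists of $w$, then one symbol, and then a sequence of height $q$. If $w'\ne w$, then it does not begin with $w'$, since $|w'|=|w|$, and the term is $0$. If $w'=w$, then it lies between the two sequences because $q<r$. Hence
\begin{equation}\label{eq:one}
 \Theta_{\beta_r^w}(P)=1,
\end{equation}
and $\beta_q^w\ge\beta_r^w$. The converse follows from Theorem~\ref{thm:known}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Call $r$ \emph{generic} for $Q$ if it is not the height of any of the finitely many sequences $t^\pm$ with $t\in Q$. For such $r$, the condition on $t^-$ in $D(w',y)$ says that $t^-$ begins with $1$ and has height less than $r$. This does not depend on $y$, so~\eqref{eq:theta} becomes
\begin{equation}\label{eq:count}
\begin{split}
 \Theta_\gamma(Q)=\#\{t\in Q:\ &t^-=1s\text{ and }t^+=w'y1s',\text{ where}\\
 &w'\in\mathcal W,\ y\in\{0,1\},\ q(1s)<r,\ q(1s')<r\}.
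\end{split}
\end{equation}
Take $Q$ to be the orbit in the theorem, and choose a generic $r<q$ greater than the two given heights. Then~\eqref{eq:count} is positive, so $Q$ forces $\beta_r^w$. This in turn forces $\beta_q^w$, by Theorem~\ref{thm:main}(a).
\end{proof}

\section{Mapping tori and change of height}

In this section we show that a conjugacy at one height can be transferred to other heights. The reason is that, as the test height $r$ tends to $q$, the orbit $O_r^1$ spends all but a bounded part of its length in the cusp of the braid axis. What remains is the loop $\mu$. A conjugacy preserves the orbits $O_r^1$, so it preserves $\mu$, and with it the rays $a_j$.

\begin{lemma}\label{lem:cusp}
Let $X$ be a horseshoe orbit of pseudo-Anosov type, or the union of two such orbits with different braid types. Let $\mu,\mu'\in\pi_1(M_X)\setminus\Pi$, and let $g_i$ and $g_i'$ tend to infinity in $\Pi$. If $g_i\mu$ is conjugate to $g_i'\mu'$ for all $i$, then $\mu'\in\Pi\mu\Pi$.
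\end{lemma}

\begin{proof}
Suppose first that $X$ has pseudo-Anosov type, so that $M_X$ is hyperbolic by Thurston's theorem~\cite{Otal}. Choose an invariant family of disjoint horoballs in $\mathbb H^3$. Let $H$ be the one stabilized by $\Pi$, and let $o\in\partial H$. Consider the path formed by the translates of $[o,g_io]\cup[g_io,g_i\mu o]$ under the powers of $g_i\mu$. It consists of excursions into the horoballs $(g_i\mu)^jH$, whose depths tend to infinity with $i$, joined by segments of bounded length. Consecutive horoballs are distinct, so for large $i$ the path is a quasi-geodesic with uniform constants. The same holds for $g_i'\mu'$.

A conjugating element takes the first path to within a uniformly bounded distance of the second, preserving direction. For large $i$ it therefore takes consecutive deeply penetrated horoballs to consecutive deeply penetrated horoballs. Thus the pairs $(H,\mu H)$ and $(H,\mu'H)$ lie in the same orbit of $\pi_1(M_X)$, which is the required conclusion.

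Now suppose that $X=P\cup R$ is reducible. The bounded disk enclosed by a reducing curve contains none, one, or all of the points of $P$, and likewise for $R$. It cannot contain one of each, since then $P$ and $R$ would have the same type. If it contains all of one orbit then it is invariant, and so contains none of the other. There cannot be one such disk about $P$ and another about $R$, since $\lk(R,P)$ would then be a multiple of $|P||R|$. In fact $0<\lk(R,P)\le|P||R|/2$, because the rightmost string of $X$ crosses all of the others and no two strings cross twice.

So there is just one reducing curve, both complementary pieces are pseudo-Anosov, and $M_X$ consists of two hyperbolic manifolds glued along a torus. By Dahmani's combination theorem~\cite{Dahmani}, $\pi_1(M_X)$ is hyperbolic relative to the groups of this torus and of the boundary tori. It therefore acts on a Gromov hyperbolic space with an invariant family of disjoint horoballs, one of which has stabilizer $\Pi$. The argument above applies unchanged in this space.
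\end{proof}

\begin{theorem}\label{thm:transfer}
Let $P_q$ and $P_q'$ denote the orbits with codes $c_qxwy$ and $c_qx'w'y'$. Let $R$ and $R'$ be either both empty, or both horseshoe orbits of pseudo-Anosov type. If $(P_q,R)$ and $(P_q',R')$ have the same joint type for one rational
\[
 0<q<\min\big(q_w,\,q_{w'},\,q(R),\,q(R')\big),
\]
then they have the same joint type for every such $q$.
\end{theorem}

\begin{proof}
Put $X=P_q\cup R$ and $X'=P_q'\cup R'$, and use primes for the objects associated with $X'$. Let $h$ be a homeomorphism which takes $P_q$ to $P_q'$ and $R$ to $R'$, and for which $h^{-1}Fh$ is isotopic to $F$ relative to $X$. It induces an isomorphism $h_*\colon\pi_1(M_X)\to\pi_1(M_{X'})$ taking $\Pi$ to $\Pi'$.

Let $r$ be a test height, and apply Lemma~\ref{lem:persist} to $h^{-1}Fh$. The image under $h$ of the resulting orbit is a horseshoe orbit with the braid type of $O_r^1$, and with linking number $m'N-1$ with $P_q'$. By Lemma~\ref{lem:test}(a) it is $O_r^1$. So by Lemma~\ref{lem:test}(b), $h_*(g_r)h_*(\mu)$ is conjugate to $g_r'\mu'$. Letting $r\to q$ and applying Lemma~\ref{lem:cusp}, we obtain
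\[
 h_*(\mu)=g\mu'\tilde g\qquad\text{for some }g,\tilde g\in\Pi'.
\]
The loops $h_*(\mu)$ and $\mu'$ are homologous, being like-oriented meridians of the same closed orbit, and $\Pi'$ injects into $H_1(M_{X'})$. Hence $\tilde g=g^{-1}$. This says that the arc $h(a_1)$ is properly homotopic, and therefore isotopic, to $F^j(a_1')$ in $\R^2\setminus X'$ for some $j\in\Z$.

Replace $h$ by $F^{-j}h$. Since $F(a_i)\simeq a_{i+1}$ and $F(a_i')\simeq a_{i+1}'$, we now have $h(a_i)\simeq a_i'$ for $1\le i\le n$. In the coordinates of Lemma~\ref{lem:normal}, where the two braids are $\rho_qb$ and $\rho_qb'$, the mapping class of $h$ fixes each of the $n$ radial rays. It is therefore represented by a braid $\eta\in B_k$. Thus $\eta\rho_qb\eta^{-1}$ and $\rho_qb'$ agree up to a power of the full twist. That power is zero by comparison of exponent sums, since both are conjugate to positive permutation braids.

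As $\eta$ commutes with $\rho_q$, it follows that $\eta b\eta^{-1}=b'$ in $B_{k+1}$. This equation does not involve $q$. So $\eta$ conjugates $\rho_{q'}b$ to $\rho_{q'}b'$ for every $q'$ in the given range, matching the orbits which contain the points of the circle. The result follows from Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $w\sim w'$ if $\beta_q^w=\beta_q^{w'}$ for some $q<\min(q_w,q_{w'})$. By Theorem~\ref{thm:transfer} this then holds for all such $q$, so $\sim$ is an equivalence relation. By Corollary~\ref{cor:complete}, it only remains to show that it preserves scope.

Suppose that $\beta_q^w=\beta_q^{w'}$ and $q<q_{w'}<q_w$. Let $P'$ have height $q$ and decoration $w'$, and choose $r\in(q_{w'},q_w)$ generic for $P'$. By~\eqref{eq:one}, $\Theta_{\beta_r^w}(P')=1$. So~\eqref{eq:count} provides a point $t\in P'$ such that $t^-$ begins with $10$ and $t^+=w''y1s$, where $|w''|=|w'|$, $r<q_{w''}$ and $\theta(s)<\lambda_r$.

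By Lemma~\ref{lem:scope}, $\theta(0t^+)>\lambda_r$, and the points $F^i(t)$ with $0\le i\le|w'|+2$ lie to the right of $\lambda_r$. The first fact and Lemma~\ref{lem:entrance}(a) exclude $t=p_j'$ for $2\le j\le n$. The second excludes $n+2\le j\le N+1$, since none of these points can be $p_1'$. Hence $t=p_{n+1}'$ and $w''=w'$, contradicting $q_{w'}<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $x$ and $y$, and partition the horseshoe orbits $R$ of type $\gamma$ according to the joint type of $(P_q,R)$. By Theorem~\ref{thm:transfer}, the same partition is obtained if $q$ is replaced by $q'$. By Lemma~\ref{lem:index}, each of $\beta_q^w$ and $\beta_{q'}^w$ forces $\gamma$ if and only if some class of this partition has non-zero index sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\tau$ be the infimum of those $r<q_{w'}$ for which $\beta_r^{w'}$ is forced by some member of the family of $w$, or $\tau=q_{w'}$ if there are none. There is no forcing if $q'<\tau$, by definition, or if $q'<q$, by Theorem~\ref{thm:known}(a). If $q'>\tau$, then Theorem~\ref{thm:main}(a), applied to both families, shows that $\beta_{q_1}^w\ge\beta_{q'}^{w'}$ for all sufficiently small $q_1$. If also $q'>q$, then Theorem~\ref{thm:main}(c) allows us to replace $q_1$ by $q$.
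\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}[(a)]
\item Let $b^w\in B_{|w|+4}$ be the braid of Lemma~\ref{lem:normal} with $x=y=0$ and $R$ empty. The proof of Theorem~\ref{thm:transfer} shows that $w\sim w'$ if and only if $|w|=|w'|$ and $b^w$ is conjugate to $b^{w'}$ by an element of $B_{|w|+3}$. Equivalence can be decided by one braid conjugacy test, at any height below both scopes.
\item By Theorem~\ref{thm:main}(a), for every braid type $\beta$ and every decoration $w$, the rationals $q<q_w$ with $\beta\ge\beta_q^w$ form a final segment. Its left endpoint extends the decoration invariant $r^w(\beta)$ of~\cite{invariants} from lone decorations to all decorations, and Theorem~\ref{thm:criterion} bounds it from above.
\item The relation $w\succeq w'$ defined by $\tau(w,w')=0$ is reflexive and transitive. It has the property, which~\cite{forcing} predicts for the order on decorations, that $\beta_q^w\ge\beta_{q'}^{w'}$ whenever $q<q'$ and $w\succeq w'$.
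\end{enumerate}
\end{remarks}

\end{document}
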